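\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Steplike finite-gap scattering: the first moment and beyond]{Scattering Theory for Jacobi Operators with Steplike Finite-Gap Background: The First Moment and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the scattering data of Jacobi operators which approach two different finite-gap operators on the two half-axes. This is done for a class of perturbations strictly larger than the class with finite first moment, and for the class with finite moment of any real order $s\ge1$. If $s<2$ and a background has a gap, the classical condition on the Marchenko kernel is neither necessary nor sufficient, and no linear condition can replace it. We also prove that the reflection coefficients are continuous at resonant band edges.
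\end{abstract}

\maketitle

\section{Introduction}

We study the direct and inverse scattering problem for Jacobi operators
\[
(Hf)(n)=a(n-1)f(n-1)+b(n)f(n)+a(n)f(n+1),\qquad a(n)>0,\ b(n)\in\R,
\]
on $\ell^2(\Z)$ which approach two arbitrary finite-gap operators $J_\pm$, with coefficients $a_q^\pm,b_q^\pm$, as $n\to\pm\infty$. We say that $H$ has \emph{finite $s$-th moment} at $\pm\infty$ if
\[
\sum_{n=0}^{\pm\infty}|n|^s\big(|a(n)-a_q^\pm(n)|+|b(n)-b_q^\pm(n)|\big)<\infty .
\]

For a constant background the case $s=1$ was solved by Guseinov \cite{gu} with Marchenko's method \cite{mar}; see also \cite{tjac}. Periodic and quasi-periodic backgrounds were considered in \cite{voyu}, \cite{emt1}, \cite{kh}, and isospectral steps in \cite{emt2}. For general steps, Egorova, Michor, and Teschl \cite{emt3} stated a characterization of the scattering data for $s=1$. In it the moment is expressed by a bound on the Marchenko kernels $F_\pm$ together with
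\begin{equation}\label{lin}
\sum_{n\ge1}n^s\Big(|F_+(n,n)-F_+(n+1,n+1)|+|a_q^+(n)F_+(n,n+1)-a_q^+(n-1)F_+(n-1,n)|\Big)<\infty
\end{equation}
and its analogue on the left. In \cite{emt4} they reported an error in the underlying estimate, which Khanmamedov had found. They proved the characterization for $s=2,3,\dots$, and for $s=1$ with constant backgrounds. For $s=1$ and backgrounds with gaps, their necessary conditions only yield an operator with summable perturbation. They also left open whether the reflection coefficient is then continuous at the band edges, even for $J_+=J_-$.

We settle both problems and enlarge the class of perturbations.
\begin{itemize}
\item Theorem~\ref{main} characterizes the scattering data for a class $\cJ$ which strictly contains all operators with finite first moment. The only decay condition is a bound on the size of $F_\pm$.
\item Theorem~\ref{moment} characterizes the data with finite $s$-th moment, for every real $s\ge1$. There is one explicit nonlinear condition for each gap of each background.
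\item Theorem~\ref{sharp} shows that \eqref{lin} is the right condition if and only if $s\ge2$ or $J_+$ has no gap. In the other cases no linear condition on $F_+$ works. So the statement of \cite{emt3} is false, and the threshold $s=2$ of \cite{emt4} is sharp.
\item Theorem~\ref{data} proves the continuity at the band edges throughout $\cJ$.
\end{itemize}
We do not describe the classes with $s<1$. Some restriction is needed, because uniqueness fails in the Szeg\H o class even for a constant background \cite{khyu}.

The class $\cJ$ is modeled on the one introduced by Ryckman \cite{ry} for the spectral problem on a half-axis with constant background, where a fixed point argument is also used. A related enlargement for Schr\"odinger operators is given in \cite{hmp}. Our gluing argument uses the comparison function of \cite{mar}, \cite{emt3} and the Hilbert space viewpoint of \cite{voyu}.

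The paper is arranged as follows. Section~\ref{secBG} collects facts on finite-gap operators and defines $\cJ$. Section~\ref{secGLM} analyzes the Gel'fand-Levitan-Marchenko (GLM) equation on a half-axis. Necessary conditions on the scattering data are derived in Section~\ref{secSD} and shown to be sufficient in Section~\ref{secINV}. Section~\ref{secMOM} treats finite moments.

\section{Finite-gap backgrounds}\label{secBG}

Here and in Section~\ref{secGLM} we fix one background $J$, with coefficients $a_q,b_q$, and work near $+\infty$. The reflection $n\mapsto-n$ transfers everything to $-\infty$. For the facts recalled before Lemma~\ref{edge} see \cite[Chapters 8, 9]{tjac} and \cite[Section 2]{emt3}.

The sequences $a_q,1/a_q,b_q$ are bounded, and $\si(J)$ consists of $g+1\ge1$ bands. Let $\cE$ be the set of the $2g+2$ band edges, $Y(z)=\prod_{E\in\cE}(z-E)$, and $P=\sqrt Y\sim-z^{g+1}$. The \emph{cut plane} is $\C\setminus\si(J)$ together with both sides of the cuts. On the spectrum, functions are evaluated on the upper side. We write $W_n(x,y)=a(n)(x(n)y(n+1)-x(n+1)y(n))$, with the coefficient of the operator in question, and drop $n$ if the value does not depend on it.

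Let $\psi_q$ and $\breve\psi_q$ be the Weyl solutions at $+\infty$ and $-\infty$, equal to $1$ at $n=0$. With the Dirichlet eigenvalues $\mu_j$ and $\rho=P^{-1}\prod_{j=1}^g(z-\mu_j)$ we have $W(\breve\psi_q,\psi_q)=1/\rho$ and
\begin{equation}\label{Pi}
\rho(z)\breve\psi_q(z,i)\psi_q(z,n)=\frac{\Pi(z;i,n)}{P(z)}+\frac12S(z;i,n)=O(z^{i-n-1}),\qquad z\to\infty .
\end{equation}
Here $\Pi$ and $S$ are polynomials in $z$, symmetric and antisymmetric in $(i,n)$ respectively, and $S(z;i,\cdot)$ is the solution with $S(z;i,i)=0$, $a_q(i)S(z;i,i+1)=1$. For $i\le n$, \eqref{Pi} is the Green function, so
\begin{equation}\label{Piinf}
\frac{\Pi(z;n,n)}{P}=-\frac1z+O(z^{-2}),\qquad\frac{\Pi(z;n,n+1)}{P}=-\frac1{2a_q(n)}+O(z^{-2}).
\end{equation}
There is a bounded real antisymmetric matrix $A$ (the stationary Lax operator), vanishing for $|n-m|>g+1$, such that $A\psi_q=P\psi_q$ and $A\breve\psi_q=-P\breve\psi_q$. Hence
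\begin{equation}\label{AS}
AS(z;j,\cdot)=2\Pi(z;j,\cdot).
\end{equation}

To remove the singularities of $\psi_q$ we put $e(z,n)=\chi(z)\psi_q(z,n)$. The function $\chi$ has a factor $z-\mu_j$ for each pole of $\psi_q$ in an open gap. For each $\mu_j$ which is an edge $E$ of a band with other edge $E'$, it has a factor $z-E+\sqrt{(z-E)(z-E')}$, the root being $\sim z$ at infinity. Then $e$ is holomorphic off $\si(J)$, continuous on the cut plane, real on the gaps and at the edges, and never the zero sequence. For $n\ge0$ it is bounded, locally uniformly on the cut plane, and off $\si(J)$ it decays exponentially in $n$. Inside the bands
\begin{equation}\label{wr}
W(\ol e,e)=-\I/\varrho,\qquad\varrho=|\rho|/|\chi|^2>0,
\end{equation}
and $\varrho(\la)|\la-E|^{1/2}$ has a positive limit at each edge $E$. Near $E$ we use the local parameter $t$ with $t^2=\pm(z-E)$, positive in the gap. By the theta function formula for $\psi_q$,
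\[
e(z,n)=w(t)^n\Theta(t,n),\qquad w(0)=1,
\]
where $w$ and $\Theta$ are holomorphic near $t=0$, $\Theta$ is bounded uniformly in $n$, and $|w|\le1$ on the cut plane.

\begin{lemma}\label{edge}
Each $e(E,\cdot)$, $E\in\cE$, has a real multiple $\phi_E$ with the following properties, where $\Phi_E(n,m)=\phi_E(n)\phi_E(m)$.
\begin{enumerate}
\item[(i)] $\phi_E$ is bounded, $\inf_n(|\phi_E(n)|+|\phi_E(n+1)|)>0$, $A\phi_E=0$, and $\Pi(E;\cdot,\cdot)=M_E\Phi_E$ with a real constant $M_E\ne0$.
\item[(ii)] The sums $\sum_{n=k}^l\big(\phi_E(n)\phi_{E'}(n)-\delta_{EE'}\big)$ are bounded uniformly in $k,l$.
\item[(iii)] If $|(J-E)U|+|AU|\le\epsilon$ on $|n-k|\le g+2$, then there is a number $c$ with $|U(n)-c\phi_E(n)|\le C\epsilon$ for $|n-k|\le1$. Here $C$ depends only on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{Wt}
\begin{split}
W_n(e(E),e(z))&=w^na_q(n)\big(e(E,n)w\Theta(t,n+1)-e(E,n+1)\Theta(t,n)\big)\\
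&=w^n\big(\omega t+t^2\theta_n(t)\big)
\end{split}
\end{equation}
with uniformly bounded holomorphic $\theta_n$. Here $\omega=W(e(E),\partial_te|_{t=0})$ is independent of $n$, since $\partial_te|_{t=0}$ solves $Jy=Ey$, and $\omega\neq0$ by \eqref{wr}. As $|\omega|\le C(|e(E,n)|+|e(E,n+1)|)$, we get the lower bound in (i). The identities in (i) follow by letting $z\to E$ in $Ae=Pe$ and in the symmetric part of \eqref{Pi}.

Insert \eqref{Wt} into Green's formula $(z-E)\sum_{j=1}^ne(E,j)e(z,j)=W_n-W_0$, divide by $t^2$, and let $t\to0$. This gives $\sum_{j=1}^ne(E,j)^2=\pm n\omega w'(0)+O(1)$. The slope is positive by (i), and we normalize it to be $1$. For $E\ne E'$, (ii) is immediate from Green's formula.

For (iii) choose $j\in\{k,k+1\}$ with $|\phi_E(j)|$ bounded below. By variation of constants, $U=c\phi_E+c'S(E;j,\cdot)+O(\epsilon)$ on the window. By \eqref{AS}, $(AU)(j)=2c'M_E\phi_E(j)^2+O(\epsilon)$, so $c'=O(\epsilon)$.
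\end{proof}

We label the entries of a symmetric tridiagonal matrix $V$ by antidiagonals, $V_{2n}=V(n,n)$ and $V_{2n+1}=V(n,n+1)$. If they are summable at $+\infty$, we define the \emph{tails}
\[
\tau_E[V](u)=\sum_{i+j\ge u}V(i,j)\Phi_E(i,j),\qquad E\in\cE .
\]
Let $\ell^1_s$ and $\cR$ be the spaces of sequences on $u\ge0$ with $\sum u^s|x(u)|<\infty$ and $\sum(|x(u)|+u|x(u)|^2)<\infty$, respectively. \emph{The class $\cJ$ consists of all $H$ such that the entries and all tails of $H-J_+$ belong to $\cR$, and the same holds for $H-J_-$ at $-\infty$.}

A nonincreasing summable sequence lies in $\cR$, so $\cJ$ contains all operators with finite first moment. If $J_+$ has period $p$, then $\cJ$ also admits $b(n)-b_q^+(n)=n^{-1-\varepsilon}\cos\alpha n$ for any $\varepsilon>0$ and $\alpha\notin\frac{2\pi}p\Z$. For general $J_+$ see Theorem~\ref{sharp}.

A positive sequence $h$ is \emph{regular} if $h(u\pm1)\le\Lambda h(u)$ for some $\Lambda$. It is a \emph{majorant} if in addition it is summable and $\sum_{l\ge u}h(l)^2=o(h(u))$.

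\begin{lemma}\label{maj}
A sequence lies in $\cR$ if and only if it is $O(h)$ for some majorant $h$. Every sequence in $\ell^1_s$, $s\ge1$, is bounded by a regular $q\in\ell^1_s$. For such $q$, the sequence $\eta(u)=\sum_{l\ge u}q(l)$ is a majorant and $\eta^2\in\ell^1_s$.
\end{lemma}

\begin{proof}
Summing the defining estimate shows that majorants lie in $\cR$. Given $x$, the sequence $h_0(u)=\sum_l2^{-|u-l|}(|x(l)|+\delta_{l0})$ is regular and lies in $\cR$ or $\ell^1_s$ if $x$ does. For $x\in\cR$ choose $\mu(l)\uparrow\infty$ with $\sum l\mu(l)h_0(l)^2<\infty$, and set $h_1(u)=\sum_{l\ge u}\mu(l)h_0(l)^2$. Then $h_1$ is regular, decreasing, and summable. The sequence $h=h_0+h_1$ is a majorant, because $\sum_{l\ge u}h^2\le2h_1(u)\big(\mu(u)^{-1}+\sum_{l\ge u}h_1\big)$. Finally, $\eta$ is regular, decreasing, and summable, and $u^s\eta(u)$ is bounded.
\end{proof}

\section{The Gel'fand-Levitan-Marchenko equation}\label{secGLM}

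For a symmetric kernel $F$ on $\Z^2$ define the symmetric tridiagonal matrix $\cB F$ by
\begin{align*}
(\cB F)_{2n}&=a_q(n-1)F(n-1,n)-a_q(n)F(n,n+1),\\
(\cB F)_{2n+1}&=\tfrac12a_q(n)\big(F(n,n)-F(n+1,n+1)\big).
\end{align*}
Thus \eqref{lin} says that $\cB F_+\in\ell^1_s$. We call $F$ \emph{admissible} if $JF=FJ$, every diagonal of $F$ tends to zero at $+\infty$, and $\cB F$ is summable at $+\infty$. We write $F=O(h)$ if $|F(n,m)|\le Ch(n+m)$ for $n,m\ge0$.

\begin{lemma}\label{born}
For each symmetric tridiagonal $Z$, summable at $+\infty$, there is exactly one admissible kernel $F_Z$ with $\cB F_Z=Z$. It satisfies $AF_Z=-F_ZA$ and
\begin{equation}\label{FZ}
F_Z(n,m)=\sum_{E\in\cE}\beta_E\,\tau_E[Z](n+m)\,\Phi_E(n,m),\qquad\beta_E=\frac{2M_E^2}{Y'(E)} .
\end{equation}
\end{lemma}

\begin{proof}
We use contour integrals of the kind familiar from \cite{fi}, \cite{emt1}. Integrating over a large circle, put
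\[
D_{ij}(n,m)=\frac1{2\pi\I}\oint\rho^2\,\breve\psi_q(i)\breve\psi_q(j)\psi_q(n)\psi_q(m)\,dz .
\]
This kernel is symmetric, commutes with $J$, and anticommutes with $A$. By \eqref{Pi} it vanishes if $i+j\le n+m$. Also by \eqref{Pi}, the integrands of $D_{ij}(n,m)$ and $D_{nm}(i,j)$ add up to $2\Pi(z;i,n)\Pi(z;j,m)/Y$ plus a polynomial. Therefore
\begin{equation}\label{Dij}
D_{ij}(n,m)=\sum_E\beta_E\Phi_E(i,j)\Phi_E(n,m)\qquad\text{if }i+j\ge n+m,
\end{equation}
and $F_Z=\sum_{i,j}Z(i,j)D_{ij}$ is given by \eqref{FZ}. The sum in \eqref{Dij} is twice the coefficient of $z^{-1}$ in $\Pi(z;i,j)\Pi(z;n,m)/Y$ at infinity. So \eqref{Piinf} yields
\[
F_Z(n,n)=\sum_{j\ge n}\frac{2Z(j,j+1)}{a_q(j)},\qquad a_q(n)F_Z(n,n+1)=\sum_{j>n}Z(j,j),
\]
that is, $\cB F_Z=Z$.

If $F$ is admissible and $\cB F=0$, then its diagonals $0$ and $1$ vanish. If the diagonals $0,\dots,v$ vanish, $JF=FJ$ shows that $F(n,n+v+1)\prod_{j=n}^{n+v}a_q(j)$ is constant, hence zero. Thus $F=0$.
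\end{proof}

Let $F=O(h)$ be admissible, where $h$ is a majorant, and let $Q_k$ be the projection onto the indices $>k$. For large $k$ the matrix $Q_kFQ_k$ has small norm on every $\ell^p$, and we can set
\[
\Gamma_k=(1+FQ_k)^{-1}F=F-FQ_k(1+Q_kFQ_k)^{-1}Q_kF .
\]
Put $K(k,k)=(1+\Gamma_k(k,k))^{-1/2}$, $K(k,m)=-K(k,k)\Gamma_k(k,m)$ for $m>k$, and $K(k,m)=0$ for $m<k$. This is the solution of the GLM equation
\begin{equation}\label{glm}
K(k,m)+\sum_{l\ge k}K(k,l)F(l,m)=\frac{\delta(k,m)}{K(k,k)},\qquad m\ge k .
\end{equation}
The Neumann series are dominated by those of the Hankel matrix $(h(n+m))$. Hence the restriction of $K-1$ to the indices $>k$ is small on both $\ell^1$ and $\ell^\infty$ for large $k$.

By \eqref{glm} the rows of $K$ are orthonormal for the bilinear form $x^T(1+F)y$, and $J$ is symmetric for this form. The $k$-th row of $KJ$ is supported in $[k-1,\infty)$ and orthogonal to all vectors supported in $[k+2,\infty)$. It is therefore a combination of the rows $k-1,k,k+1$ of $K$. So $KJ=H[F]K$, where $H[F]$ is symmetric and tridiagonal with
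\begin{equation}\label{ab}
\begin{split}
a(k)&=a_q(k)K(k+1,k+1)/K(k,k),\\
b(k)&=b_q(k)-a_q(k)\Gamma_k(k,k+1)+a_q(k-1)\Gamma_{k-1}(k-1,k).
\end{split}
\end{equation}
We set $V[F]=H[F]-J$. Its linearization at $F=0$ is $\cB F$.

Fix an integer $L$ which is large in terms of $g$. \emph{Near $k$} will mean within a distance of $k$ that is bounded in terms of $g$. Put
\[
\|F\|_N=\sup_{n,m\ge N/2-L}\frac{|F(n,m)|}{h(n+m)},\qquad
\|V\|_N=\sup_{u\ge N}\frac{|V_u|+\max_E|\tau_E[V](u)|}{h(u)} .
\]

\begin{lemma}\label{key}
There is a constant $C_0$ such that for all $r,\varepsilon>0$, all sufficiently large $N$, and all complex admissible $F$ with $\|F\|_N\le r$,
\[
\|V[F]\|_N\le C_0r,\qquad\|V[F]-\cB F\|_N\le\varepsilon .
\]
\end{lemma}

\begin{proof}
We prove the first bound with $C_0$ depending only on $J$ and $\Lambda$. Since $rh$ is a majorant, we may assume $r=1$. Abbreviate $h_k=h(2k)$. By the Cauchy--Schwarz inequality, for $n,m$ near $k$,
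\[
|\Gamma_k(n,m)|\le h(n+m)+C\sum_{l\ge2k-L}h(l)^2\le Ch_k .
\]
The same holds for $\Gamma_k^-=(1-FQ_k)^{-1}F$. By \eqref{ab}, $V=V[F]$ satisfies $V_u=O(h(u))$.

Fix $E$, write $\phi=\phi_E$, and let $U_k=(1+FQ_k)^{-1}\phi=\phi-\Gamma_kQ_k\phi$. Apply $J-E$ and $A$ to the equation $U_k+FQ_kU_k=\phi$, and use $JF=FJ$ and $AF=-FA$. This gives
\begin{equation}\label{U}
(J-E)U_k=-\Gamma_k[J,Q_k]U_k,\qquad AU_k=\Gamma_k^-[A,Q_k]U_k .
\end{equation}
The commutators are supported near $k$, so both expressions are $O(h_k)$ near $k$. Also $U_{k-1}-U_k=-\Gamma_k(\cdot,k)U_{k-1}(k)=O(h_k)$ near $k$.

The sequence $v=K\phi$ solves $H[F]v=Ev$, and $v(k)=K(k,k)U_k(k)$. By Lemma~\ref{edge}(iii),
\[
v(n)=c_k\phi(n)+O(h_k),\qquad|n-k|\le1 .
\]
Here $c_k\to1$ uniformly in $F$, and $c_{k+1}-c_k=O(h_k)$ by Lemma~\ref{edge}(i). Hence $W_k=a_q(k)(\phi(k)v(k+1)-\phi(k+1)v(k))$ is $O(h_k)$, and Green's formula gives
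\[
W_{k-1}-W_k=\phi(k)(Vv)(k)=c_k\phi(k)(V\phi)(k)+O(h_k^2).
\]
Divide by $c_k$ and sum by parts to get
\[
\sum_{j\ge k}\phi(j)(V\phi)(j)=O\Big(h_k+\sum_{j\ge k}h_j^2\Big)=O(h_k).
\]
The left side differs from $\tau_E[V](2k)$ and from $\tau_E[V](2k+1)$ by $O(h_k)$. This proves the first bound.

Now let $r'\ge2$ and apply the first bound with $rr'$ in place of $r$. For large $N$, the entries and tails of $V[\zeta F]$ are holomorphic in $|\zeta|\le r'$ and bounded by $C_0rr'h$. Their Taylor series begin with the entries and tails of $\zeta\cB F$. Cauchy's estimates give $\|V[F]-\cB F\|_N\le2C_0r/r'$, and $r'$ is arbitrary.
\end{proof}

In particular, $F=O(h)$ implies $\tau_E[\cB F]=O(h)$. By \eqref{FZ}, the bound on $F$ then holds for all $n,m$ with $n+m\ge0$, and $F$ is bounded on every antidiagonal.

\begin{theorem}\label{tail}
Let $h$ be a majorant and let $V$ be real, symmetric, and tridiagonal. The entries and tails of $V$ are $O(h)$ if and only if there is a real admissible $F=O(h)$ with $V[F]_u=V_u$ for all large $u$.
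\end{theorem}

\begin{proof}
The ``if'' part is Lemma~\ref{key}. Conversely, let $r_0=\|V\|_0<\infty$. Let $\mathcal C$ be the set of real $Z$ with $Z_u=0$ for $u<N$ and $\|Z\|_N\le r_0+1$. It is convex, and compact for entrywise convergence. By \eqref{FZ}, $\|F_Z\|_N\le C$ on $\mathcal C$, with $C$ independent of $N$. By Lemma~\ref{key}, for large $N$ the map
\begin{equation}\label{T}
(\mathcal TZ)_u=V_u+Z_u-V[F_Z]_u,\qquad u\ge N,
\end{equation}
sends $\mathcal C$ into itself. It is continuous by dominated convergence. The Schauder--Tychonoff theorem provides a fixed point $Z$, and we take $F=F_Z$.
\end{proof}

\begin{lemma}\label{jost}
Let $F=O(h)$ be real and admissible, and let the Jacobi operator $H$ agree with $H[F]$ at large indices. Let $\psi(z,\cdot)$ be the solution of $H\psi=z\psi$ which equals $Ke(z,\cdot)$ for large $n$.
\begin{enumerate}
\item[(i)] $\psi$ is holomorphic off $\si(J)$, continuous on the cut plane, real on the gaps and at the edges, and never the zero sequence. Off $\si(J)$ it is square summable at $+\infty$, and $\psi(z,n)/e(z,n)$ has a positive limit as $z\to\infty$. Inside the bands, $W(\ol\psi,\psi)=-\I/\varrho$, and $\psi$ is the only solution with $\psi-e\to0$ at $+\infty$.
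\item[(ii)] For each $n$ and $E\in\cE$ we have $W_n(\psi(E),\psi(z))=\omega t+o(t)$ as $z\to E$ in the cut plane, with $\omega\ne0$ from \eqref{Wt}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) These properties are inherited from $e$, because $K-1$ is small on $\ell^\infty$ at large indices and $e(z,m+1)/e(z,m)=O(1/z)$ uniformly in $m$. Inside the bands $\psi$ and $\ol\psi$ are bounded and independent, so no nontrivial solution tends to zero.

(ii) Changing $n$ changes the Wronskian by $O(t^2)$, so let $n=k$ be large. Define $U_k$ as above with $\phi=e(E,\cdot)$. On the indices $>k$ we have $K(1+F)K^T=1$, hence $K^TK\phi=U_k$. For $z\notin\si(J)$, Green's formula gives
\[
W_k(\psi(E),\psi(z))=-(z-E)\sum_{j>k}\psi(E,j)\psi(z,j)=-(z-E)\sum_{m>k}U_k(m)e(z,m).
\]
By \eqref{U}, $(J-E)U_k$ and $AU_k$ are summable at $+\infty$, and $U_k-\phi\to0$. By Lemma~\ref{edge}(iii), $U_k(m)-c(m)\phi(m)$ is summable for some sequence $c$ of bounded variation with limit $1$. The summable part contributes $O(t^2)$. For the rest put $X_m=W_m(\phi,e(z))$, so that $(z-E)\phi(m)e(z,m)=X_m-X_{m-1}$. Summation by parts gives
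\[
W_k(\psi(E),\psi(z))=c(k+1)X_k+\sum_{m>k}\big(c(m+1)-c(m)\big)X_m+O(t^2).
\]
By \eqref{Wt}, $|w|\le1$, and dominated convergence, this is $\omega t+o(t)$. The estimate extends to the cuts by continuity.
\end{proof}

\section{Scattering data}\label{secSD}

Let $\si_\pm=\si(J_\pm)$ and $\si=\si_+\cup\si_-$. Let $e_\pm,\chi_\pm,\varrho_\pm$ belong to $J_\pm$ at $\pm\infty$, so that $W(\ol{e_\pm},e_\pm)=\mp\I/\varrho_\pm$. For $H\in\cJ$, Lemma~\ref{maj}, Theorem~\ref{tail}, and Lemma~\ref{jost} provide the Jost solutions $\psi_\pm$. Put $W(z)=W(\psi_-(z),\psi_+(z))$. On $\si_\pm$ the transmission and reflection coefficients are defined by
\begin{equation}\label{scat}
T_\pm\psi_\mp=\ol{\psi_\pm}+R_\pm\psi_\pm,\qquad\text{so that}\quad T_\pm=\frac1{\I\varrho_\pm W},\quad R_\pm=-\frac{W(\psi_\mp,\ol{\psi_\pm})}{W(\psi_\mp,\psi_\pm)} .
\end{equation}
For the eigenvalues $\la_k\notin\si$ let $\gamma_{\pm,k}^{-1}=\sum_n\psi_\pm(\la_k,n)^2$. The scattering data are
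\begin{equation}\label{S}
\mathcal S=\{W,\ R_+,\ R_-,\ \la_k,\ \gamma_{+,k},\ \gamma_{-,k}\}.
\end{equation}
They differ from the data of \cite{emt3} only by the known factors $\chi_\pm$. For example, the reflection coefficients there are $R_\pm\chi_\pm/\ol{\chi_\pm}$, and $\chi_\pm/\ol{\chi_\pm}$ is continuous on $\si_\pm$.

\begin{theorem}\label{data}
The scattering data of $H\in\cJ$ have the following properties.

{\bf I.} Almost everywhere,

{\bf (a)} $R_\pm=-\ol W/W$ on $\si_\pm\setminus\si_\mp$;

{\bf (b)} $1-|R_\pm|^2=(\varrho_+\varrho_-|W|^2)^{-1}$ and $R_-W=\ol{R_+W}$ on $\si_+\cap\si_-$.

{\bf II.} {\bf (a)} $W$ is holomorphic in $\C\setminus\si$, continuous up to both sides of $\si$, and $W(\ol z)=\ol{W(z)}$. Its zeros off $\si$ are the finitely many real points $\la_k$. Moreover, $\gamma_{\pm,k}>0$ and $W'(\la_k)^2\gamma_{+,k}\gamma_{-,k}=1$.

{\bf (b)} $W$ has no zeros in the interior of $\si_+$ or of $\si_-$. At each zero $E\in\si$ we have $1/W(z)=O(|z-E|^{-1/2})$ as $z\to E$.

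{\bf (c)} $-ze_+(z,0)e_-(z,0)/W(z)$ has a positive limit as $z\to\infty$.

{\bf III.} If $E\in\partial\si_+\cap\partial\si_-$ and $W(E)\ne0$, then $R_\pm(\la)\to-1$ as $\la\to E$.

In addition, $R_\pm$ and $T_\pm$ are continuous on $\si_\pm$, including the edges. At each zero $E\in\si$ we have $W(z)=C\sqrt{z-E}\,(1+o(1))$ for $\im z\ge0$, with $C\ne0$.
\end{theorem}

\begin{proof}
Property {\bf I} follows from \eqref{scat}, the reality of $\psi_\mp$ off $\si_\mp$, and the Pl\"ucker identity
\[
|W|^2-|W(\psi_-,\ol{\psi_+})|^2=W(\psi_-,\ol{\psi_-})W(\psi_+,\ol{\psi_+}).
\]
Property {\bf III} holds because $\psi_\pm(E)$ are real. The Green function of $H$ is
\begin{equation}\label{green}
G(z;n,m)=\psi_-(z,n)\psi_+(z,m)/W(z),\qquad n\le m .
\end{equation}
Together with Lemma~\ref{jost}(i) and the identity $W'(\la_k)=-\sum_n\psi_-(\la_k,n)\psi_+(\la_k,n)$, this gives {\bf II (c)} and all of {\bf II (a)} except finiteness. If $W$ vanished inside $\si_+$, then $\psi_-$ would be a nonzero multiple of $\psi_+$ there. This is impossible, since $\I W(\ol{\psi_+},\psi_+)>0\ge\I W(\ol{\psi_-},\psi_-)$. The same argument applies to $\si_-$.

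Now let $E\in\si$ and $W(E)=0$. Then $\psi_+(E)$ and $\psi_-(E)$ are real and proportional. Choose $n$ with $\psi_\pm(E,n)\ne0$ and write
\[
-\frac{W(z)}{\psi_+(z,n)\psi_-(z,n)}=N_+(z)+N_-(z),\qquad N_\pm(z)=\mp\frac{W_n(\psi_\pm(E),\psi_\pm(z))}{\psi_\pm(E,n)\psi_\pm(z,n)} .
\]
For $\im z\ge0$ we have $N_\pm=(\nu_\pm+o(1))\sqrt{z-E}$ with the principal root. Indeed, if $E\notin\si_\pm$, then $N_\pm$ is holomorphic at $E$ and $\nu_\pm=0$. If $E\in\partial\si_\pm$, this is Lemma~\ref{jost}(ii), and $\nu_\pm\neq0$. In that case $N_\pm$ is real on the gap side, while $\im N_\pm=(2\varrho_\pm|\psi_\pm(n)|^2)^{-1}>0$ on the band side. Hence $\nu_\pm\in(0,\infty)\cup\I(0,\infty)$.

It follows that $\nu_++\nu_-\ne0$, which gives the asymptotics of $W$. This proves {\bf II (b)} and shows that the $\la_k$ do not accumulate. It also shows that $T_\pm$ and
\[
R_\pm=-\frac{\ol{\psi_\pm(n)}}{\psi_\pm(n)}\cdot\frac{\ol{N_\pm}+N_\mp}{N_++N_-}
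\]
have limits as $\la\to E$ in $\si_\pm$. At all other points continuity is clear from \eqref{scat}.
\end{proof}

Let $\mathcal S$ be any collection satisfying {\bf I} and {\bf II}, with measurable $R_\pm$. At a point $\la\in\si$ put $\mathbb K_\pm=\C$ if $\la\in\si_\pm$, and $\mathbb K_\pm=\R$ otherwise. On $\mathbb K_\pm$ define the real bilinear form
\[
[x,y]_\pm=\begin{cases}\varrho_\pm\re(x\ol y+R_\pm xy),&\la\in\si_\pm,\\ xy\,(2\varrho_\mp|W|^2)^{-1},&\la\in\si_\mp\setminus\si_\pm .\end{cases}
\]
It is nonnegative, and positive definite almost everywhere on $\si_\mp$. By {\bf II (b)} its coefficients are bounded away from the edges, and are $O(|\la-E|^{-1/2})$ at each $E\in\partial\si_+\cup\partial\si_-$. For functions on $\si\cup\{\la_k\}$ set
\[
\langle x,y\rangle_\pm=\frac1\pi\int_\si[x,y]_\pm\,d\la+\sum_k\gamma_{\pm,k}x(\la_k)y(\la_k).
\]
The \emph{Marchenko kernels} are
\[
F_\pm(n,m)=\langle e_\pm(\cdot,n),e_\pm(\cdot,m)\rangle_\pm-\delta(n,m).
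\]
They are symmetric and commute with $J_\pm$. By the orthogonality relation for $\psi_q$, they coincide with the kernels of \cite{emt3}.

\begin{lemma}\label{pair}
For almost every $\la\in\si$, the following conditions on $x_+,x_-\in\C$ are equivalent.
\begin{enumerate}
\item[$(+)$] $x_+\in\mathbb K_+$ and $\im(yx_-/W)=[x_+,y]_+$ for all $y\in\mathbb K_+$.
\item[$(-)$] $x_-\in\mathbb K_-$ and $\im(yx_+/W)=[x_-,y]_-$ for all $y\in\mathbb K_-$.
\item[$(0)$] $x_\pm\in\mathbb K_\pm$, and $x_\mp=\I\varrho_\pm W(\ol{x_\pm}+R_\pm x_\pm)$ for each sign with $\la\in\si_\pm$.
\end{enumerate}
If $x$ and $x'$ are two such \emph{compatible} pairs, then
\begin{equation}\label{sym}
\im(x_+x_-'/W)=\im(x_+'x_-/W)=[x_+,x_+']_+=[x_-,x_-']_- .
\end{equation}
\end{lemma}

\begin{proof}
On $\si_+$, condition $(+)$ says that $x_-=\I\varrho_+W(\ol{x_+}+R_+x_+)$. Off $\si_-$ this number is real by {\bf I (a)}. On $\si_-$, {\bf I (b)} gives $\ol{x_-}+R_-x_-=\I\varrho_+\ol W(|R_+|^2-1)x_+=x_+/(\I\varrho_-W)$. On $\si_-\setminus\si_+$, condition $(+)$ reads $x_+=2\varrho_-\im(x_-\ol W)=\I\varrho_-W(\ol{x_-}+R_-x_-)$. So $(+)$ is equivalent to $(0)$, and by symmetry so is $(-)$. Formula \eqref{sym} follows from $(+)$ and $(-)$.
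\end{proof}

\begin{theorem}\label{nec}
Let $H\in\cJ$, and let $F$ be any kernel associated with $V=H-J_+$ as in Theorem~\ref{tail}. Then $F_+(n,m)=F(n,m)$ for large $n+m$, and similarly on the left. In particular:

{\bf IV.} The sequences $u\mapsto\max\{|F_\pm(\pm n,\pm m)|:n,m\ge0,\ n+m=u\}$ belong to $\cR$.

Moreover, $H$ is uniquely determined in $\cJ$ by $\mathcal S$.
\end{theorem}

\begin{proof}
By \eqref{scat} the pair $(\psi_+(n),\psi_-(n))$ is compatible. Hence \eqref{green} has imaginary part $[\psi_+(n),\psi_+(m)]_+$ on $\si$. Its residue at $\la_k$ is $-\gamma_{+,k}\psi_+(n)\psi_+(m)$, and it is $O(|z-E|^{-1/2})$ at the edges. Since $G(z;n,m)=-\delta(n,m)/z+O(z^{-2})$, Cauchy's theorem gives
\begin{equation}\label{orth}
\langle\psi_+(n),\psi_+(m)\rangle_+=\delta(n,m).
\end{equation}
At large indices $F_+$ has bounded entries, and \eqref{orth} says that $K(1+F_+)K^T=1=K(1+F)K^T$. As $K$ has an inverse with summable rows, $F_+=F$ there. So $F_+$ is admissible, and \eqref{FZ} gives $F_+=F$ for large $n+m$. Property {\bf IV} follows from Lemma~\ref{maj}.

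Finally, $F_+$ determines $K$, hence $\psi_+(n)$ for large $n$. Given $\psi_+(n)$ and $\psi_+(n+1)$, the equation $H\psi_+=\la\psi_+$ and \eqref{orth} determine $a(n)$, $b(n)$, and $a(n-1)\psi_+(n-1)$, whose norm is $a(n-1)$. Downward induction recovers $H$.
\end{proof}

\section{The inverse scattering problem}\label{secINV}

\begin{theorem}\label{main}
The map $H\mapsto\mathcal S$ is a bijection from $\cJ$ onto the set of collections \eqref{S} which satisfy {\bf I}--{\bf IV}. Here $R_\pm$ are only assumed measurable, and are identified if they agree almost everywhere.
\end{theorem}

By Section~\ref{secSD}, only surjectivity remains. Let $\mathcal S$ satisfy {\bf I}--{\bf IV}.

\begin{lemma}\label{solve}
The GLM equations with kernels $F_\pm$ are uniquely solvable at every site. They define bounded Jacobi operators $H_\pm$, and $H_\pm$ satisfies the condition in the definition of $\cJ$ at $\pm\infty$. Its Jost solutions $\psi_\pm(n)$ are orthonormal for $\langle\cdot,\cdot\rangle_\pm$, and its Green function is
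\begin{equation}\label{Gpm}
G_\pm(z;n,m)=\frac1\pi\int_\si\frac{[\psi_\pm(n),\psi_\pm(m)]_\pm}{\la-z}\,d\la+\sum_k\frac{\gamma_{\pm,k}\psi_\pm(\la_k,n)\psi_\pm(\la_k,m)}{\la_k-z} .
\end{equation}
\end{lemma}

\begin{proof}
Take the sign $+$. By {\bf IV} and the remark after Lemma~\ref{key}, $Q_kF_+Q_k$ is compact on $\ell^1$ for every $k\in\Z$. For real $x\in\ell^1(k,\infty)$ put $\hat x=\sum_mx(m)e_+(\cdot,m)$. Then $x^T(1+F_+)x=\langle\hat x,\hat x\rangle_+\ge0$. Equality forces $\hat x=0$ almost everywhere on $\si_-$. Then $\hat x\equiv0$ by analyticity, and $x=0$ by the asymptotics as $z\to\infty$.

Thus $1+Q_kF_+Q_k$ is invertible and $1+\Gamma_k(k,k)>0$ for all $k$. So \eqref{ab} defines $H_+=H[F_+]$ on all of $\Z$, with $a>0$, and Lemma~\ref{key} gives its behavior at $+\infty$. The functions $\psi_+(n)=(Ke_+)(n)$ are orthonormal, and multiplication by $\la$ acts on them as $H_+$. Hence $H_+$ is bounded, and $p(H_+)(n,m)=\langle p\,\psi_+(n),\psi_+(m)\rangle_+$ for all real polynomials $p$. This proves \eqref{Gpm}.
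\end{proof}

Since $\psi_\pm$ is a Weyl solution of $H_\pm$, there is a solution $\hat\psi_\mp$ of $H_\pm y=zy$ such that
\begin{equation}\label{hat}
G_\pm(z;n,m)=\hat\psi_\mp(z,n)\psi_\pm(z,m)/W(z),\qquad\pm m\ge\pm n .
\end{equation}
Fix $n$ and suppress it. The values $\psi_\pm(z,n)$ and $\psi_\pm(z,n\pm1)$ never vanish together. Hence $\hat\psi_\mp$ is holomorphic in $\C\setminus\si$, and on bounded sets
\begin{equation}\label{hatb}
|\hat\psi_\mp|\le C|W|\max_{|m-n|\le1}|G_\pm(z;n,m)|,\qquad\hat\psi_\mp(\la_k)=-W'(\la_k)\gamma_{\pm,k}\psi_\pm(\la_k).
\end{equation}
For almost every $\la\in\si$, the numbers $\psi_\pm(\la,n)$ and $\psi_\pm(\la,n\pm1)$ span $\mathbb K_\pm$ over $\R$. Taking imaginary parts in \eqref{Gpm} and \eqref{hat}, we see that $(\psi_+,\hat\psi_-)$ satisfies $(+)$ and $(\hat\psi_+,\psi_-)$ satisfies $(-)$. So both pairs are compatible.

\begin{lemma}\label{glue}
The functions $\Psi=\psi_+\psi_-/W$ and $\hat\Psi=\hat\psi_+\hat\psi_-/W$ coincide, and $\Psi\sim-1/z$ at infinity.
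\end{lemma}

\begin{proof}
Both functions are meromorphic off $\si$ and real on $\R\setminus\si$. By \eqref{hatb} and {\bf II (a)} their residues at $\la_k$ agree. By \eqref{sym}, $\im\Psi=\im\hat\Psi$ almost everywhere on $\si$. Away from the edges the densities in \eqref{Gpm} are bounded, so the boundary values of $G_\pm$ are attained in $L^4_{\rm loc}$, and those of $\Psi-\hat\Psi$ in $L^2_{\rm loc}$. By the reflection principle, $\Psi-\hat\Psi$ is holomorphic in $\C\setminus(\partial\si_+\cup\partial\si_-)$.

Let $E$ be an edge. Near $E$ we have $|\Psi-\hat\Psi|\le C|\im z|^{-2}$. The mean value inequality for the subharmonic function $|\Psi-\hat\Psi|^{1/4}$ improves this to $C|z-E|^{-2}$, so $E$ is at most a pole. Let $z=E+\I\varepsilon$. Then $\Psi$ and $G_\pm$ are $O(\varepsilon^{-1/2})$. We claim that $\hat\Psi=o(\varepsilon^{-1})$, so that the singularity is removable.

If $W(E)=0$, the claim follows from \eqref{hatb}. If $W(E)\neq0$, it suffices to show that $G_+$ or $G_-$ is $o(\varepsilon^{-1/2})$. If $E\notin\partial\si_\pm$ for one of the signs, the density of $G_\pm$ is bounded near $E$, which is enough. Otherwise {\bf III} applies. Since $\psi_+(E)$ is real, the density of $G_+$ is then $o(|\la-E|^{-1/2})$. This proves the claim, and $\Psi-\hat\Psi$ is entire.

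By {\bf II (c)} and Lemma~\ref{jost}(i), $\Psi\sim-\theta/z$ with $\theta>0$. Also $\Psi\hat\Psi=G_+(z;n,n)G_-(z;n,n)\sim z^{-2}$. Liouville's theorem gives $\Psi=\hat\Psi$, and therefore $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{sym}, $\im\Psi=[\psi_+,\hat\psi_+]_+$ on $\si$. By \eqref{hatb}, the residue of $\Psi$ at $\la_k$ is $-\gamma_{+,k}\psi_+\hat\psi_+$. Cauchy's theorem, {\bf II (b)}, and Lemma~\ref{glue} thus give $\langle\psi_+,\hat\psi_+\rangle_+=1$. Again by \eqref{sym} and \eqref{hatb}, $\langle\hat\psi_+,\hat\psi_+\rangle_+=\langle\psi_-,\psi_-\rangle_-=1$.

Hence $\psi_+-\hat\psi_+$ has norm zero and vanishes almost everywhere on $\si_-$. By the Luzin--Privalov theorem, $\hat\psi_+(z,n)\equiv\psi_+(z,n)$ for every $n$. So $H_+$ and $H_-$ have the same Weyl solutions at $+\infty$, and $H_+=H_-=:H\in\cJ$.

Now \eqref{hat} shows that $\hat\psi_-=\psi_-$ and that $W$ is the Wronskian of the Jost solutions. Compatibility of $(\psi_+,\psi_-)$ is the relation \eqref{scat}. The poles of \eqref{Gpm} identify the eigenvalues and the norming constants. Thus $H$ has the data $\mathcal S$.
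\end{proof}

\section{Perturbations with finite moments}\label{secMOM}

We return to $J=J_+$, and write $\Delta f(u)=f(u+1)-f(u)$. We say that a kernel $F$ has \emph{amplitudes} $f=(f_E)_{E\in\cE}$ with \emph{error} $p$ if $f(u)\to0$ and, for $n,m\ge0$,
\begin{equation}\label{amp}
\Big|F(n,m)-\sum_Ef_E(n+m)\Phi_E(n,m)\Big|\le p(n+m),\qquad|\Delta f_E|\le p .
\end{equation}
For a scalar sequence $f$, large $u$, and $k=\lfloor u/2\rfloor$, define the series
\begin{equation}\label{D}
(\cD f)(u)=\sum_{l>k}f(k+l)^2-\sum_{l,l'>k}f(k+l)f(l+l')f(l'+k)+\cdots .
\end{equation}
This equals $x^T(1+\mathsf H)^{-1}x$, where $x=(f(k+l))_{l>k}$ and $\mathsf H=(f(l+l'))_{l,l'>k}$. It does not involve the background. For summable real $f$,
\begin{equation}\label{Dasy}
(\cD f)(u)=(1+o(1))\sum_{l>2k}f(l)^2 .
\end{equation}
We apply $\cD$ to each amplitude separately. For $\xi\in\R^{\cE}$ put
\[
\cL_j\xi=\sum_E\frac{E^j}{M_E}\,\xi_E,\qquad\cL=(\cL_0,\dots,\cL_{g-1}).
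\]
Finally, let $X[f]$ be the tridiagonal matrix with $X[f]_u=\sum_Ef_E(u)(\cB\Phi_E)_u$.

\begin{lemma}\label{linear}
Let $p\in\ell^1_s$ be regular, $s\ge1$, and let $f\to0$ satisfy $|\Delta f_E|\le p$. The constants below depend only on $J$ and $\Lambda$.
\begin{enumerate}
\item[(i)] There is an admissible kernel with amplitudes $f$ and error $Cp$.
\item[(ii)] If $|Z_u-X[f]_u|\le p(u)$ for $u\ge N$, then for $n+m\ge N$ the kernel $F_Z$ has amplitudes with error $Cp$.
\item[(iii)] $X[f]\in\ell^1_s$ if and only if $\cL f\in\ell^1_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\pi_E$ be the polynomial of degree $2g+1$ with $\pi_E(E')=\delta_{EE'}$. For each $u$ choose $j\in\{\lfloor u/2\rfloor,\lfloor u/2\rfloor+1\}$ with $|\phi_E(j)|$ bounded below. The kernels $B_{E,u}=\pi_E(J)D_{jj}/(\beta_E\phi_E(j)^2)$ are admissible and uniformly bounded. By \eqref{Dij}, $B_{E,u}$ equals $\Phi_E$ for $n+m\le u-L$ and vanishes for $n+m\ge u+L$. So $\tilde F=-\sum_{E,u}\Delta f_E(u)B_{E,u}$ has the required properties.

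(ii) We have $\cB\tilde F=X[f]+O(p)$, so $F_Z=\tilde F+F_{Z'}$ with $Z'_u=O(p(u))$ for $u\ge N$. By \eqref{FZ}, $F_{Z'}$ has the amplitudes $\beta_E\tau_E[Z']$ with error $Cp$.

(iii) The kernel of $\cL$ has dimension $g+2$. It consists of the vectors $\xi_E=M_Er(E)/Y'(E)$ with $r$ a polynomial of degree at most $g+1$. For such $\xi$, the sum $\sum_E\xi_E\Phi_E(n,m)$ is the coefficient of $z^{-1}$ in $(r/P)(\Pi/P)$. By \eqref{Piinf}, this sum is constant for $m=n$, and is a constant multiple of $1/a_q(n)$ for $m=n+1$. Hence $X[\xi]=0$, which proves the ``if'' part.

Conversely, let $X[f]\in\ell^1_s$. Then $Z=\cB\tilde F\in\ell^1_s$. The kernel $\tilde F=F_Z$ has the two sets of amplitudes $f_E$ and $\beta_E\tau_E[Z]$, both with error in $\ell^1_s$. Apply $\pi_E(J)$ to both representations and evaluate at the points $(j,j)$ from (i). This shows $f_E-\beta_E\tau_E[Z]\in\ell^1_s$. But $\cL$ annihilates $(\beta_E\tau_E[Z])_E$, because $\sum_EE^j\Pi(E;i,i')/Y'(E)=0$ for $j<g$ and $|i-i'|\le1$.
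\end{proof}

\begin{lemma}\label{nonlinear}
Let $\eta$ be a nonincreasing majorant. Let $F$ be real and admissible and satisfy \eqref{amp} for $n+m\ge N-2L$, where $\sum_{l\ge u}p(l)\le C_1\eta(u)$. If $N$ is large, then for $u\ge N$,
\[
V[F]_u=(\cB F)_u-X[\cD f]_u+O(\eta(u)^2),\qquad\Delta\cD f(u)=O(\eta(u)^2).
\]
The constants and the lower bound on $N$ depend only on $J$, $\eta$, and $C_1$.
\end{lemma}

\begin{proof}
Both $f$ and $F$ are $O(\eta)$. Abbreviate $\eta_k=\eta(2k)$ and $Q=Q_k$. Let $\mathsf H_E=(f_E(n+m))$ and $\gamma_{E,k}=(1+\mathsf H_EQ)^{-1}\mathsf H_E$. Let $m$ be near $k$. By the equation $\gamma_{E,k}=\mathsf H_E-\mathsf H_EQ\gamma_{E,k}$ and the hypothesis on $p$, the column $\gamma_{E,k}(\cdot,m)$ has supremum and total variation $O(\eta_k)$ on $(k,\infty)$.

Put $\nu_{E,k}=\mathsf H_EQ\gamma_{E,k}$. This kernel is symmetric, and $\nu_{E,k}(k,k)=\cD f_E(2k)$. Changing $n$ or $m$ by one changes $\nu_{E,k}(n,m)$ by $O(\eta_k^2)$ near $(k,k)$. So does changing $k$ by one, since $\gamma_{E,k-1}-\gamma_{E,k}=-\gamma_{E,k}(\cdot,k)\gamma_{E,k-1}(k,\cdot)$. This proves the second estimate, and shows that $\nu_{E,k}=\cD f_E(2k)+O(\eta_k^2)$ near $(k,k)$.

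Regard $\phi_E$ as a diagonal matrix and write $F=\sum_E\phi_E\mathsf H_E\phi_E+F'$, where $|F'|\le p$. Set
\[
\tilde\Gamma=F-\sum_E\phi_E\nu_{E,k}\phi_E=\sum_E\phi_E\gamma_{E,k}\phi_E+F' .
\]
In the product $FQ\tilde\Gamma$, the terms containing $F'$ are $O(\eta_k^2)$. In the remaining terms, Lemma~\ref{edge}(ii) and summation by parts give
\[
\sum_{l>k}f_E(n+l)\big(\phi_E(l)\phi_{E'}(l)-\delta_{EE'}\big)\gamma_{E',k}(l,m)=O(\eta_k^2).
\]
Both estimates are uniform in $n\ge k-L$. Hence the $m$-th column of $(1+FQ)\tilde\Gamma-F$ is $O(\eta_k^2)$ in $\ell^\infty$, and so is that of $\tilde\Gamma-\Gamma_k$. Thus near $(k,k)$,
\[
\Gamma_k=F-\sum_E\cD f_E(2k)\Phi_E+O(\eta_k^2).
\]
Inserting this into \eqref{ab} finishes the proof.
\end{proof}

\begin{theorem}\label{moment}
Let $s\ge1$. An operator $H\in\cJ$ has finite $s$-th moment at $+\infty$ if and only if $F_+$ satisfies the following condition.

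${\bf V}_s$. {\bf (a)} $F_+$ has amplitudes $f$ with error in $\ell^1_s$;

{\bf (b)} $\displaystyle\sum_{E\in\cE}\frac{E^j}{M_E}\big(f_E-\cD f_E\big)\in\ell^1_s$ for $j=0,\dots,g-1$.

Any choice of amplitudes in {\bf (a)} may be used in {\bf (b)}. Consequently, {\bf I}--{\bf III} together with ${\bf V}_s$ on both half-axes are necessary and sufficient for $\mathcal S$ to be the data of an operator with finite $s$-th moment. This operator is unique.
\end{theorem}

\begin{proof}
Let $V=H-J$. Suppose that {\bf (a)} holds with a regular error $p$, and put $\eta(u)=\sum_{l\ge u}p(l)$. Then $\cB F_+=X[f]+O(p)$. By Theorem~\ref{nec} and Lemma~\ref{nonlinear},
\[
V=X[f-\cD f]+O(p+\eta^2).
\]
Since $\eta^2\in\ell^1_s$, Lemma~\ref{linear}(iii) shows that $V\in\ell^1_s$ is equivalent to {\bf (b)}.

It remains to derive {\bf (a)} from $V\in\ell^1_s$. Let $|V_u|\le q(u)$ with a regular $q\in\ell^1_s$, and let $\eta(u)=\sum_{l\ge u}q(l)$. We repeat the proof of Theorem~\ref{tail} with $h=\eta$. Let $\mathcal C'$ be the set of $Z\in\mathcal C$ for which there is a sequence $d\to0$ with
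\[
|\Delta d_E(u)|\le M\eta(u)^2,\qquad|Z_u-V_u-X[d]_u|\le M\eta(u)^2,\qquad u\ge N .
\]
This set is convex and closed, and it contains the truncation of $V$.

For $Z\in\mathcal C'$, Lemma~\ref{linear}(ii) shows that $F_Z$ has amplitudes with error $C(q+M\eta^2)$ for $n+m\ge N$. On the preceding $2L$ antidiagonals we may take the error $C\eta$. If $N$ is large in terms of $M$, then $M\sum_{l\ge u}\eta^2\le\eta(u)$ for $u\ge N$. So Lemma~\ref{nonlinear} applies with $C_1$ independent of $M$. By \eqref{T}, $\mathcal TZ=V+X[\cD f]+O(\eta^2)$ and $\Delta\cD f=O(\eta^2)$, with constants independent of $M$.

Choosing first $M$ and then $N$ large, we obtain $\mathcal T\mathcal C'\subset\mathcal C'$. So $\mathcal T$ has a fixed point $Z\in\mathcal C'$, and $F_+=F_Z$ for large $n+m$ by Theorem~\ref{nec}. Applying Lemma~\ref{linear}(ii) to $Z-V$, we find that
\begin{equation}\label{close}
F_+-F_V\text{ has amplitudes with error }O(\eta^2).
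\end{equation}
By \eqref{FZ}, $F_V$ has amplitudes with error $O(q)$, and {\bf (a)} follows. The last assertions follow from Theorem~\ref{main}, since {\bf (a)} implies {\bf IV}.
\end{proof}

\begin{theorem}\label{sharp}
Let $g$ be the number of gaps of $J_+$, and let $s\ge1$. If $s\ge2$ or $g=0$, then $H\in\cJ$ has finite $s$-th moment at $+\infty$ if and only if \eqref{lin} holds.

If $1\le s<2$ and $g\ge1$, there are $H_1,H_2,H_3\in\cJ$, equal to $J_-$ on the left half-axis, with the following properties.
\begin{enumerate}
\item[(i)] $H_1$ satisfies \eqref{lin} but has infinite $s$-th moment.
\item[(ii)] $H_2$ has finite $s$-th moment but violates \eqref{lin}.
\item[(iii)] $H_3$ has infinite $s$-th moment, although for large $n+m$ its kernel $F_+$ is half the kernel of $H_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{FZ}, condition \eqref{lin} implies ${\bf V}_s$~{\bf (a)}. Under {\bf (a)} it is equivalent to $\cL f\in\ell^1_s$, by Lemma~\ref{linear}(iii). For $g=0$ this condition and {\bf (b)} are both void. For $s\ge2$ they are equivalent, because $\cD f\in\ell^1_s$. Indeed, with $\eta$ as in the preceding proof,
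\[
\sum_uu^s\sum_{l\ge u}\eta(l)^2\le C\sum_ll^{s+1}\eta(l)^2\le C\sum_ll\,\eta(l)<\infty .
\]

Now let $s<2$ and $g\ge1$. The quadratic form $\sum_E\xi_E^2/M_E$ is nondegenerate on $\R^{2g+2}$, so it cannot vanish on the $(g+2)$-dimensional space $\ker\cL$. Fix $\xi\in\ker\cL$ with $c:=(1+s)^{-1}\sum_E\xi_E^2/M_E\ne0$, and put
\[
f_E(u)=\xi_E(u+1)^{-1-s/2},\qquad p(u)=(u+1)^{-2-s/2}.
\]
Then $p\in\ell^1_s$, because $s<2$. Let $F^0$ be an admissible kernel with amplitudes $f$ and error $O(p)$. Since $X[f]=0$, we have $\cB F^0=O(p)$. By \eqref{Dasy}, whenever $f'=f+o(u^{-1-s/2})$ and $\zeta\neq0$ is real,
\begin{equation}\label{drift}
\cL_0\cD(\zeta f')=\zeta^2(c+o(1))\,u^{-1-s}\notin\ell^1_s .
\end{equation}

Let $H_1$ equal $H[F^0]$ far to the right. By Theorem~\ref{nec} its kernel equals $F^0$ for large $n+m$, so \eqref{lin} holds. But ${\bf V}_s$~{\bf (b)} fails, by \eqref{drift} and $\cL f=0$.

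Let $H_2$ equal $J+\cB F^0$ far to the right. It has finite $s$-th moment. By \eqref{close} its kernel $F^1$ has amplitudes $f'=f+O(u^{-1-s})$ with error $O(p)$. Condition {\bf (b)} and \eqref{drift} show that $\cL_0f'=(c+o(1))u^{-1-s}$ modulo $\ell^1_s$. So \eqref{lin} fails.

Let $H_3$ equal $H[F^1/2]$ far to the right. Modulo $\ell^1_s$ we have
\[
\cL_0\big(f'/2-\cD(f'/2)\big)=(c/4+o(1))\,u^{-1-s},
\]
so {\bf (b)} fails.
\end{proof}

By (iii), for $1\le s<2$ and $g\ge1$ the $s$-th moment cannot be characterized by requiring $F_+$ to lie in a linear space that is defined by the behavior for large $n+m$. For $s=1$, the operator $H_2$ contradicts the necessity statement \cite[Theorem 4.3]{emt3}. The data of $H_1$ satisfy all conditions of \cite{emt3}, yet by Theorem~\ref{main} they belong to no operator with finite first moment. This contradicts the sufficiency statement \cite[Theorem 5.3]{emt3}.

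\begin{thebibliography}{99}

\bibitem{emt1} I. Egorova, J. Michor, and G. Teschl, \emph{Scattering theory for Jacobi operators with quasi-periodic background}, Comm. Math. Phys. {\bf 264} (2006), 811--842.

\bibitem{emt2} I. Egorova, J. Michor, and G. Teschl, \emph{Scattering theory for Jacobi operators with a steplike quasi-periodic background}, Inverse Problems {\bf 23} (2007), 905--918.

\bibitem{emt3} I. Egorova, J. Michor, and G. Teschl, \emph{Scattering theory for Jacobi operators with general steplike quasi-periodic background}, arXiv:0709.2507.

\bibitem{emt4} I. Egorova, J. Michor, and G. Teschl, \emph{Scattering theory with finite-gap backgrounds: transformation operators and characteristic properties of scattering data}, Math. Phys. Anal. Geom. {\bf 16} (2013), 111--136.

\bibitem{fi} N. E. Firsova, \emph{The direct and inverse scattering problems for the one-dimensional perturbed Hill operator}, Math. USSR-Sb. {\bf 58} (1987), 351--388.

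\bibitem{gu} G. Sh. Guseinov, \emph{The determination of an infinite Jacobi matrix from the scattering data}, Soviet Math. Dokl. {\bf 17} (1976), 596--600.

\bibitem{hmp} R. O. Hryniv, Ya. V. Mykytyuk, and P. A. Perry, \emph{Inverse scattering on the line for Schr\"odinger operators with Miura potentials, II. Different Riccati representatives}, arXiv:0910.0639.

\bibitem{kh} Ag. Kh. Khanmamedov, \emph{The inverse scattering problem for a perturbed difference Hill equation}, Math. Notes {\bf 85} (2009), 441--452.

\bibitem{khyu} A. Kheifets and P. Yuditskii, \emph{The ``action'' variable is not an invariant for the uniqueness in the inverse scattering problem}, arXiv:math/0202128.

\bibitem{mar} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser, Basel, 1986.

\bibitem{ry} E. Ryckman, \emph{A spectral equivalence for Jacobi matrices}, arXiv:math/0604515.

\bibitem{tjac} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Math. Surveys Monogr. {\bf 72}, Amer. Math. Soc., Providence, 2000.

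\bibitem{voyu} A. Volberg and P. Yuditskii, \emph{On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length}, Comm. Math. Phys. {\bf 226} (2002), 567--605.

\end{thebibliography}

\end{document}
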